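\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Global convergence of consensus-based sampling]
{Global convergence and sharp rates for consensus-based sampling with nonconvex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of mean-field consensus-based sampling, in continuous and discrete time, in every dimension and for sub-Gaussian initial data. In optimization mode, the solution converges to the Dirac mass at the nondegenerate global minimizer of a nonconvex potential, provided that the minimizer is interior to the initial support and the inverse temperature is large but fixed. Convex potentials need neither restriction. The sharp Wasserstein rate is $t^{-1/2}$. Convergence was previously known for quadratic and for one-dimensional convex potentials. For Gaussian initial data, we show that the adaptive temperature rule with a small effective sample size converges geometrically, with an explicit ratio that does not depend on the potential. In sampling mode, every solution converges to a Gaussian equilibrium without any convexity assumption. It approaches an exact Gaussian solution at the decay rate of its third moments.
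\end{abstract}

\keywords{consensus-based sampling, McKean--Vlasov equation, global optimization, covariance dynamics, Gaussian smoothing, convergence rate}
\maketitle

\section{Introduction}

Consensus-based methods minimize a function $f:\R^d\to\R$, or sample approximately from the density proportional to $e^{-f}$, using only values of $f$. A cloud of particles is attracted to an average that favors low values of $f$, while noise keeps it spread out. Given an inverse temperature $\beta>0$ and a probability measure $\rho$, put
\[
w:=e^{-\beta f},\qquad Z(\rho):=\int w\dd\rho,\qquad \rho^w:=\frac{w\rho}{Z(\rho)},
\]
and let $\cM(\rho)$ and $\cC(\rho)$ be the mean and covariance of $\rho^w$.

In consensus-based optimization \cite{PTTM}, the noise is proportional to the distance from $\cM(\rho)$. The mean-field dynamics then locate the global minimizer of a nonconvex function up to an error that vanishes as $\beta\to\infty$ \cite{CCTT,FKR}. Variants related to evolution strategies are analyzed in \cite{FHKM}. Carrillo, Hoffmann, Stuart and Vaes \cite{CHSV} proposed to use the weighted covariance as the diffusion matrix instead. Their method, \emph{consensus-based sampling}, is affine invariant. Its mean-field form is
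\begin{equation}\label{eq:cont}
\mathrm dX_t=-\bigl(X_t-\cM(\rho_t)\bigr)\dd t+\sqrt{2\kappa\,\cC(\rho_t)}\dd W_t,
\qquad \rho_t=\Law(X_t),
\end{equation}
in continuous time. In discrete time, with a parameter $\alpha\in[0,1)$, it is
\begin{equation}\label{eq:disc}
X_{t+1}=\alpha X_t+(1-\alpha)\cM(\rho_t)+\sqrt{(1-\alpha^2)\kappa\,\cC(\rho_t)}\;\xi_t,
\qquad t=0,1,2,\dots
\end{equation}
The Brownian motion $W$ and the independent standard Gaussian vectors $\xi_t$ are independent of $X_0$. The choice $\kappa=1$ is the \emph{optimization mode}, and $\kappa=1+\beta$ is the \emph{sampling mode}. Replacing $\rho_t$ by an empirical measure gives a particle algorithm. Its mean-field limit on bounded time intervals was established in \cite{GHV,KWZ}, and multimodal variants appear in \cite{BRW,BBPNS}. We work with the mean-field equations throughout.

The long-time theory in \cite{CHSV} is built on Gaussian initial data, which stay Gaussian. In optimization mode, that paper proves collapse of the covariance for uniformly convex $f$. It proves convergence to the minimizer for quadratic $f$ and for a class of convex $f$ in dimension one. Its authors point out that there is no counterpart of the multidimensional nonconvex theory of consensus-based optimization. They also observe numerically that adapting $\beta$ accelerates convergence, and ask for an analysis of this effect \cite[Section~2.2.2]{CHSV}. In sampling mode, they construct an equilibrium for uniformly convex $f$ with bounded Hessian, and prove local convergence in dimension one for large $\beta$ \cite[Theorems~3.9 and~3.10]{CHSV}. To our knowledge, three questions have remained open.
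\begin{quote}
\begin{enumerate}
\item Does the optimization mode reach the exact global minimizer when $d\ge2$, or when $f$ is not convex, and how fast?
\item What rate does the adaptive choice of $\beta$ produce?
\item Does the sampling mode converge for general potentials and general initial data?
\end{enumerate}
\end{quote}

Our approach comes from the work of Kim, Park and Shim \cite{KPS} on a Fokker--Planck equation with simplex-volume interactions. Because their drift is affine, their solution is a contracted copy of the initial measure convolved with a Gaussian. Gaussian smoothing brings it within third order of the Gaussian with the same mean and covariance, and what remains is a finite-dimensional system. Equations \eqref{eq:cont} and \eqref{eq:disc} have the same affine structure, but there are two obstacles. The moment equations are not closed, since $\cM$ and $\cC$ depend on the whole measure. In addition, the diffusion matrix may degenerate, so the Gaussian factor could shrink as fast as the initial measure that it is supposed to smooth.

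We assume throughout that $f$ is continuous and that
\begin{equation}\label{eq:growth}
\min f=0,\qquad f(x)\ge a|x|-a^{-1}\quad\text{for some }a>0.
\end{equation}
The first condition is only a normalization. We also assume that $\rho_0$ has positive definite covariance and is sub-Gaussian, that is, $\int e^{c|x|^2}\dd\rho_0<\infty$ for some $c>0$. Global solutions exist by Proposition~\ref{prop:apriori}, and our results apply to every solution. We write $m_t$ and $\Sigma_t$ for the mean and covariance of $\rho_t$, and set
\[
(\gamma_1,\gamma_2,\varepsilon_t):=
\begin{cases}
(1,\,2,\,e^{-t})&\text{for \eqref{eq:cont}},\\
(1-\alpha,\,1-\alpha^2,\,\alpha^t)&\text{for \eqref{eq:disc}}.
\end{cases}
\]
In optimization mode we add one hypothesis.
\begin{itemize}
\item[(H)] The function $f$ is $C^2$, its Hessian grows at most polynomially, and it has a unique global minimizer $x_*$. The matrix $H:=\nabla^2f(x_*)$ is positive definite, and $\nabla^2f(x)=H+O(|x-x_*|)$ as $x\to x_*$.
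\end{itemize}
This allows any number of local minima. Our main result answers the first question.

\begin{theorem}[Convergence to the global minimizer]\label{thm:opt}
Let $\kappa=1$ and assume \textup{(H)}. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The function $f$ is convex, and $\beta>0$ is arbitrary.
\item[(b)] The point $x_*$ is interior to the support of $\rho_0$, and $\beta\ge\beta_0$ for a finite threshold $\beta_0=\beta_0(f,\rho_0,\alpha)$.
\end{enumerate}
Then every solution of \eqref{eq:cont} or \eqref{eq:disc} satisfies, for some $c,C>0$,
\[
c\,t^{-1/2}\le W_2(\rho_t,\delta_{x_*})\le C\,t^{-1/2},\qquad t\ge1.
\]
Moreover, $t\Sigma_t\to(\gamma_2\beta H)^{-1}$ and $|m_t-x_*|=O(t^{-\gamma_1/\gamma_2})$. When $\alpha=0$, the last bound carries an extra factor $\log t$.
\end{theorem}

Thus a fixed finite $\beta$ leaves no residual error. The main new tool is an energy inequality for non-Gaussian solutions (Lemma~\ref{lem:energy}). Its error term is controlled by the decrease of a monotone quantity, the size of the transported initial measure relative to the Gaussian factor. This excludes an exponentially fast collapse of the Gaussian factor, so that smoothing closes the moment equations up to exponentially small terms. For $\kappa=1$, the constants in the inequality do not depend on $\beta$, and this lets us rule out the local minima.

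The adaptive rule of \cite[Section~4]{CHSV} keeps the effective sample size equal to a fraction $\mu\in(0,1)$ of the number of particles. At the mean-field level, step $t$ of \eqref{eq:disc} then uses the value $\beta=\beta_t$ determined by
\begin{equation}\label{eq:ess}
S(\beta_t,\rho_t)=\mu,\qquad
S(\beta,\rho):=\frac{\bigl(\int e^{-\beta f}\dd\rho\bigr)^2}{\int e^{-2\beta f}\dd\rho}.
\end{equation}

\begin{theorem}[Sharp rate for the adaptive scheme]\label{thm:adapt}
Let $\kappa=1$, assume \textup{(H)}, and let $\rho_0$ be Gaussian. There is $\mu_0>0$ with the following property. For $0<\mu\le\mu_0$, the solution of \eqref{eq:disc} and \eqref{eq:ess} satisfies
\[
\vartheta^{-t}\Sigma_t\to sH^{-1},\qquad \vartheta^{-t/2}(m_t-x_*)\to0,
\qquad
\vartheta:=1-(1-\alpha^2)\sqrt{1-\mu^{2/d}},
\]
for some $s>0$. In particular, $W_2(\rho_t,\delta_{x_*})$ is of exact order $\vartheta^{t/2}$. The same conclusion holds for any given $\mu\in(0,1)$ if $\rho_0$ is replaced by its image under $x\mapsto x_*+\delta(x-x_*)$ with $\delta>0$ small enough.
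\end{theorem}

Adaptation therefore turns algebraic convergence into geometric convergence, with a ratio independent of $f$. The proof compares each step with the explicit step for a quadratic potential and shows that the errors are summable. The alignment of the covariance with $H^{-1}$ parallels a result of Akimoto \cite{Ak} for a natural gradient method on convex quadratic functions.

The third theorem needs no regularity of $f$ beyond continuity.

\begin{theorem}[Convergence in sampling mode]\label{thm:samp}
Let $\kappa=1+\beta$, and let $\rho_t$ solve \eqref{eq:cont} or \eqref{eq:disc}.
\begin{enumerate}
\item The solution converges in $W_2$ to a nondegenerate Gaussian equilibrium.
\item There is a Gaussian solution $\bar\rho_t$ of the same equation, defined for large $t$, such that $W_2(\rho_t,\bar\rho_t)\le C\varepsilon_t^3$.
\item If some third central moment of $\rho_0$ is nonzero, then also $W_2(\rho_t,\bar\rho_t)\ge c\,\varepsilon_t^3$ with $c>0$.
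\end{enumerate}
\end{theorem}

Here the third order of the smoothing estimate is used in full. Near an equilibrium, Gaussian solutions contract no faster than $\varepsilon_t^2$, while the closure error is $O(\varepsilon_t^3)$. The gap yields the Gaussian solution $\bar\rho_t$, whose convergence follows from the {\L}ojasiewicz inequality.

The thresholds $\beta_0$ and $\mu_0$ depend on $f$ and $\rho_0$, and we do not estimate their dependence on the dimension. Theorem~\ref{thm:adapt} is limited to Gaussian data and discrete time.

Section~\ref{sec:prelim} gives the representation of solutions and introduces the free energy. Section~\ref{sec:energy} proves the energy inequality and the Gaussian reduction. Theorems~\ref{thm:opt} and~\ref{thm:adapt} are proved in Section~\ref{sec:opt}, and Theorem~\ref{thm:samp} in Section~\ref{sec:samp}. The appendix contains the smoothing estimate.

\section{Preliminaries}\label{sec:prelim}

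We treat both time settings together. In continuous time, $\partial$ is the time derivative. In discrete time, $\partial a_t:=a_{t+1}-a_t$ and $\int_s^ta:=\sum_{s\le n<t}a_n$. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ is the operator norm. The positive constants $c,C$ may change from line to line.

\subsection{Explicit representation}
Let $X:=X_0-m_0$, and let $\xi$ be a standard Gaussian vector independent of $X$.

\begin{proposition}[Representation of solutions]\label{prop:rep}
Every solution has the form
\begin{equation}\label{eq:rep}
\rho_t=\Law\bigl(m_t+\varepsilon_tX+Q_t^{1/2}\xi\bigr),\qquad \Sigma_t=Q_t+\varepsilon_t^2\Sigma_0,
\end{equation}
where $Q_t$ is positive definite for $t>0$ and
\begin{equation}\label{eq:mQ}
\partial m_t=\gamma_1\bigl(\cM(\rho_t)-m_t\bigr),\qquad
\partial Q_t=\gamma_2\bigl(\kappa\,\cC(\rho_t)-Q_t\bigr),\qquad Q_0=0.
\end{equation}
The matrix $\Sigma_t$ satisfies the same evolution equation as $Q_t$. In continuous time, a solution exists and can be continued as long as $(m_t,Q_t)$ stays bounded.
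\end{proposition}

\begin{proof}
The functions $w$, $xw$ and $xx^\top w$ are bounded and continuous, and $w>0$. Hence $\cM$ and $\cC$ are weakly continuous. Along a solution, \eqref{eq:cont} is therefore a linear equation with continuous deterministic coefficients, and variation of constants gives \eqref{eq:rep} and \eqref{eq:mQ}. For \eqref{eq:disc}, use induction. The matrix $\cC(\rho)$ is positive definite whenever $\rho$ is not concentrated on a hyperplane, so $Q_t>0$ for $t>0$.

Conversely, \eqref{eq:rep} and \eqref{eq:mQ} form an ordinary differential equation for $(m,Q)$. Its right-hand side is continuous if we use the positive part of $Q$ in \eqref{eq:rep}. Peano's theorem provides a solution, and Duhamel's formula shows that $Q_t\ge0$. The linear equation with these coefficients solves \eqref{eq:cont}.
\end{proof}

\subsection{Gaussian solutions and the free energy}
Let $\Omega$ be the set of pairs $z=(m,\Sigma)$ with $\Sigma$ positive definite. We write $Z(z)$, $\cM(z)$ and $\cC(z)$ for the values at $\cN(m,\Sigma)$. These functions are real analytic on $\Omega$ and continuous on its closure. Gaussian initial data remain Gaussian, and their moments solve the closed system
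\begin{equation}\label{eq:reduced}
\partial z=b(z),\qquad b(z):=\bigl(\gamma_1(\cM(z)-m),\ \gamma_2(\kappa\,\cC(z)-\Sigma)\bigr).
\end{equation}
Differentiating the Gaussian density gives
\begin{equation}\label{eq:tweedie}
\nabla_m\log Z=\Sigma^{-1}(\cM-m),\qquad \nabla_m^2\log Z=\Sigma^{-1}(\cC-\Sigma)\Sigma^{-1}.
\end{equation}
With $\theta:=1-1/\kappa\in[0,1)$, define
\[
\cE(z):=-\log Z(z)-\frac\theta2\log\det\Sigma,\qquad
\ell_t:=-\log Z(\rho_t),\qquad
\cF_t:=\ell_t-\frac\theta2\log\det Q_t.
\]
Since $w\le1$, we have $\ell_t\ge0$. In optimization mode, $\cF_t=\ell_t$. A Gaussian solution also satisfies \eqref{eq:rep} and the evolution equations in \eqref{eq:mQ} if we take $X=0$ and $Q_t=\Sigma_t$, omitting the term $\varepsilon_t^2\Sigma_0$. With this convention, $\cF_t=\cE(z_t)$.

\begin{lemma}[Coercivity]\label{lem:coercive}
We have $\ell_t\le\kappa\cF_t+C$. An upper bound on $\cF_t$ gives upper bounds on $\ell_t$, $|m_t|$ and $\|Q_t\|$, and also on $\|Q_t^{-1}\|$ if $\kappa>1$. In particular, $\cE$ has compact sublevel sets in $\Omega$ when $\kappa>1$.
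\end{lemma}

\begin{proof}
Work in an eigenbasis of $Q_t$, with eigenvalues $\lambda_i$. By \eqref{eq:growth}, $w(y)\le C\prod_ie^{-c|y_i|}$. Conditioning on $X$ gives $Z(\rho_t)\le C\prod_i\min\{1,\lambda_i^{-1/2}\}$, that is,
\[
\frac12\sum_i(\log\lambda_i)_+\le\ell_t+C.
\]
Hence $\cF_t\ge(1-\theta)\ell_t-C$, and a bound on $\cF_t$ bounds $\ell_t$ and $\|Q_t\|$. For bounded $Q_t$, tightness shows that $Z(\rho_t)\to0$ as $|m_t|\to\infty$, uniformly in $\varepsilon_t\in[0,1]$. Thus $m_t$ is bounded. If $\theta>0$, then $\log\det Q_t\ge-2\cF_t/\theta$, which bounds $Q_t^{-1}$.
\end{proof}

\section{Energy estimates and Gaussian reduction}\label{sec:energy}

\subsection{The energy inequality}
Fix $t>0$ and omit it from the notation. Put
\[
K:=Q^{-1/2}\cC(\rho)Q^{-1/2},\qquad u:=Q^{-1/2}(\cM(\rho)-m),\qquad
p:=\varepsilon^2\tr Q^{-1},\qquad g:=-\partial p.
\]
The number $p$ compares the two random terms in \eqref{eq:rep}. In continuous time, set
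\[
N:=K,\qquad D^0:=|\kappa K-I|^2.
\]
In discrete time, let $G:=Q_t^{-1/2}Q_{t+1}Q_t^{-1/2}=\alpha^2I+\gamma_2\kappa K$ and set
\[
N:=I-\alpha^2G^{-1}=\gamma_2\kappa KG^{-1},\qquad D^0:=\tr(G-I-\log G).
\]
In both cases $N>0$, and the dissipation is $D:=D^0+u^\top Nu\ge0$.

\begin{lemma}[Energy inequality]\label{lem:energy}
We have $g\ge0$, and
\begin{align}
\partial\Bigl(\ell-\frac12\log\det Q\Bigr)&\le\frac d2,\label{eq:crude}\\
\partial\cF+cD&\le C\Bigl(\sqrt{(1+\ell)g}+(1+\ell)g\Bigr),\label{eq:energy}
\end{align}
where $c,C$ depend only on $d$, $\alpha$, $\kappa$ and $\rho_0$. For a solution of \eqref{eq:reduced}, written with $X=0$ and $Q=\Sigma$, we have $\partial\cE\le-cD$.
\end{lemma}

For Gaussian iterates, monotonicity statements of this kind are familiar from expectation--maximization arguments \cite{ANOK,DDR,GCE}. What we need in addition is the form of the error for non-Gaussian data.

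\begin{proof}
By \eqref{eq:mQ}, we have $g=2\kappa\varepsilon^2\tr(Q^{-1}N)$ in continuous time and $g=\varepsilon^2\tr(Q^{-1}N)$ in discrete time. Let $\nu:=\Law(X)$ and $a_t(x):=m_t+\varepsilon_tx$, so that $\partial a=\gamma_1(\cM-a)$. Define
\[
A:=\iint w(y)\exp\Bigl(-\frac12\bigl|Q^{-1/2}(y-a(x))\bigr|^2\Bigr)\dd y\dd\nu(x).
\]
Up to additive constants,
\[
-\log A=\ell-\frac12\log\det Q,\qquad \cF=-\log A+\frac1{2\kappa}\log\det Q.
\]
Let $\mathbf E$ be expectation under the probability measure on pairs $(x,y)$ obtained by dividing the integrand by $A$. Its $y$-marginal is $\rho^w$. Its $x$-marginal has density at most $1/Z(\rho)$ with respect to $\nu$. Since $\nu$ is sub-Gaussian, Jensen's inequality gives $\mathbf E|x|^2\le C(1+\ell)$. Write
\[
Y:=Q^{-1/2}(y-\cM),\quad V:=\varepsilon Q^{-1/2}x,\quad U:=u-V,\quad R:=Y+U=Q^{-1/2}(y-a(x)).
\]
Then $\mathbf EY=0$ and $\mathbf EYY^\top=K$. Moreover,
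\begin{equation}\label{eq:sigma}
\sigma^2:=\mathbf E[V^\top NV]\le g\,\mathbf E|x|^2\le C(1+\ell)g,\qquad
\mathbf E[U^\top NU]\ge\tfrac12u^\top Nu-\sigma^2.
\end{equation}

\emph{Continuous time.} We may differentiate under the integral because $w$ decays exponentially. This gives
\[
\partial\log A=\mathbf E\bigl[\kappa R^\top KR-R\cdot Y\bigr]\ge-\frac{1}{4\kappa}\mathbf E[Y^\top K^{-1}Y]=-\frac d{4\kappa},
\]
which proves \eqref{eq:crude}. Now substitute $R=Y+U$, and use $\mathbf EY=0$ and $\partial\log\det Q=2(\kappa\tr K-d)$. We obtain
\[
-\partial\cF=\frac{D^0}{\kappa}+\kappa\,\mathbf E[U^\top KU]-\mathbf E\bigl[V^\top(2\kappa K-I)Y\bigr].
\]
By the Cauchy--Schwarz inequality, the last expectation is at most $\sigma|2\kappa K-I|\le C\sigma\sqrt{1+D^0}$ in absolute value.

\emph{Discrete time.} Put $R^+:=Q_t^{-1/2}(y-a_{t+1}(x))=\alpha R+(1-\alpha)Y=Y+\alpha U$. Jensen's inequality gives
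\[
2\,\partial\log A\ge\mathbf E\bigl[|R|^2-(R^+)^\top G^{-1}R^+\bigr].
\]
Since $G=\alpha^2I+\gamma_2\kappa K$, the Cauchy--Schwarz inequality yields
\[
(R^+)^\top G^{-1}R^+\le|R|^2+\frac{(1-\alpha)^2}{\gamma_2\kappa}Y^\top K^{-1}Y,
\]
and \eqref{eq:crude} follows. Expanding in $Y$ and $U$ instead, we find
\[
-2\,\partial\cF\ge\Bigl[\tr\bigl((I-G^{-1})K\bigr)-\frac1\kappa\log\det G\Bigr]
+\mathbf E[U^\top NU]-2\,\mathbf E\bigl[V^\top(I-\alpha G^{-1})Y\bigr].
\]
All the matrices here are functions of $K$. On each eigenvector, $\kappa K-G=\alpha^2(\kappa K-I)$ is zero or has the sign of $I-G^{-1}$. Hence $\kappa(I-G^{-1})K\ge G-I$, and the bracket is at least $D^0/\kappa$. Since $G\ge\alpha^2I$, the square of the last expectation is at most
\[
\sigma^2\tr\bigl(N^{-1}(I-\alpha G^{-1})^2K\bigr)
=\frac{\sigma^2}{\gamma_2\kappa}\tr\bigl(G(I-\alpha G^{-1})^2\bigr)
\le C\sigma^2(d+\tr G)\le C\sigma^2(1+D^0).
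\]

In both settings, Young's inequality and the second bound in \eqref{eq:sigma} give $\partial\cF+cD\le C(\sigma+\sigma^2)$. The first bound in \eqref{eq:sigma} then proves \eqref{eq:energy}. If $X=0$, then $\sigma=0$.
\end{proof}

\subsection{Global bounds}
By Lemma~\ref{lem:coercive}, we can fix $C_0$ so that $h:=\cF+C_0$ satisfies $1+\ell\le\kappa h$. For $\kappa=1$, we take $h=1+\ell$. Then \eqref{eq:energy} reads
\begin{equation}\label{eq:h}
\partial h+cD\le C\bigl(\sqrt{hg}+hg\bigr).
\end{equation}
Concavity of the square root gives $\partial\sqrt h\le C\sqrt g+Cg\sqrt h$ in both time settings. Since $\int_s^tg\le p_s$, Gronwall's lemma and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:gronwall}
\sqrt{h_t}\le e^{Cp_s}\Bigl(\sqrt{h_s}+C\int_s^t\sqrt g\Bigr),\qquad
\int_s^t\sqrt g\le\sum_{0\le j\le t-s}\sqrt{p_{s+j}},\qquad 0<s\le t.
\end{equation}

\begin{proposition}[Global bounds]\label{prop:apriori}
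Solutions are global. Along every solution, $m_t$, $Q_t$ and $\ell_t$ are bounded, $\cF_t$ converges, and
\[
\int_1^\infty D<\infty,\qquad \|Q_t^{-1}\|\le e^{o(t)}\quad\text{as }t\to\infty.
\]
If $\kappa>1$, then $Q_t^{-1}$ is bounded for $t\ge1$.
\end{proposition}

\begin{proof}
By \eqref{eq:gronwall}, $h$ cannot blow up in finite time. Lemma~\ref{lem:coercive} and Proposition~\ref{prop:rep} then give global existence.

Since $g$ is integrable on $[1,\infty)$, we have $\int_1^t\sqrt g=o(\sqrt t)$. Thus $h_t=o(t)$ by \eqref{eq:gronwall}, and integration of \eqref{eq:h} gives $\int_1^tD=o(t)$. For any nonzero vector $v$, the quantity $-\partial\log(v^\top Qv)$ is at most $2\|\kappa K-I\|$ in continuous time, and at most $-\log\lambda_{\min}(G)$ in discrete time. Both are bounded by $C(\sqrt D+D)$. Consequently $\|Q_t^{-1}\|\le e^{o(t)}$.

It follows that $p_t\le\varepsilon_t^2e^{o(t)}$ decays exponentially. A second application of \eqref{eq:gronwall} shows that $\sqrt g$ is integrable and $h$ is bounded. The right-hand side of \eqref{eq:h} is therefore integrable, so $h$ converges and $\int_1^\infty D<\infty$. Lemma~\ref{lem:coercive} gives the remaining bounds.
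\end{proof}

\subsection{Closure of the moment equations}
The next estimate is the sub-Gaussian version of the bound behind \cite[Lemma~5.10]{KPS}. Closely related asymptotics appear in \cite{CNW}. We give the proof in Appendix~\ref{app}.

\begin{lemma}[Third-order Gaussian smoothing]\label{lem:smooth}
There are $\eta_0,C>0$, depending only on the law of $X$, with the following property. If $Q>0$ and $\eta:=\varepsilon\|Q^{-1/2}\|\le\eta_0$, then
\[
\chi^2\Bigl(\Law(\varepsilon X+Q^{1/2}\xi)\,\Big|\,\cN(0,Q+\varepsilon^2\Sigma_0)\Bigr)\le C\eta^6.
\]
\end{lemma}

\begin{corollary}[Gaussian reduction]\label{cor:closure}
Let $z_t:=(m_t,\Sigma_t)$ and $\eta_t:=\varepsilon_t\|Q_t^{-1/2}\|$. For large $t$,
\[
W_2\bigl(\rho_t,\cN(m_t,\Sigma_t)\bigr)+|Z(\rho_t)-Z(z_t)|+|\cM(\rho_t)-\cM(z_t)|+|\cC(\rho_t)-\cC(z_t)|\le C\eta_t^3.
\]
Here $\eta_t\le\varepsilon_te^{o(t)}$, and $\eta_t\le C\varepsilon_t$ if $\kappa>1$.
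\end{corollary}

\begin{proof}
The bounds on $\eta_t$ follow from Proposition~\ref{prop:apriori}. Talagrand's inequality \cite{Tal} bounds $W_2^2(\rho,\cN(m,\Sigma))$ by $2\|\Sigma\|$ times the relative entropy, which is at most $\chi^2$. The total variation distance is at most $\sqrt{\chi^2}$. This controls the other three terms, because $(1+|x|^2)w$ is bounded and $Z(\rho_t)$ is bounded below.
\end{proof}

\section{Convergence to the global minimizer}\label{sec:opt}

In this section, $\kappa=1$, hypothesis (H) holds, and $x_*=0$. The function $w$ and its first two derivatives are continuous and vanish at infinity.

\subsection{A uniform estimate for large $\beta$}
We first show that the solution never loses sight of the global minimizer.

\begin{proposition}\label{prop:large}
Suppose that $0$ is interior to the support of $\rho_0$. For every $\delta>0$ and all sufficiently large $\beta$, every solution satisfies $\sup_{t\ge0}\ell_t\le\delta\beta$.
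\end{proposition}

\begin{proof}
In this proof, $C$ and $\Lambda$ do not depend on $\delta$ or $\beta$. We take $\delta$ small and then $\beta$ large in terms of $\delta$. It suffices to show that $\ell_t\le C\delta\beta$.

Let $\tau:=\inf\{t:\ell_t\ge\beta\}$. For $t<\tau$, we have $w/Z(\rho_t)\le e^{-f/2}$ outside the bounded set $\{f<2\}$. Hence each moment of $\rho_t^w$ is bounded uniformly in $\beta$. In particular, $\int\nabla^2f\dd\rho_t^w\le\Lambda I$ for $t<\tau$, and $|m_t|+\|Q_t\|\le C$ for $t\le\tau$.

\emph{The initial layer.} We claim that there is $t_0\in(0,1]$ such that
\begin{equation}\label{eq:layer}
\ell_t\le2\delta\beta\quad(t\le t_0),\qquad Q_{t_0}\ge e^{-2\delta\beta}I.
\end{equation}
Choose an open ball $B$ centered at $0$, contained in the support of $\rho_0$, on which $f\le\delta$. Inside $B$, choose $d+1$ small open balls around the vertices of a simplex, so that every hyperplane stays a fixed positive distance from one of them. If a measure $\rho$ gives each small ball a mass bounded below, then
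\[
Z(\rho)\ge c_\delta e^{-\delta\beta},\qquad \cC(\rho)\ge c_\delta e^{-\delta\beta}I,
\]
with $c_\delta>0$ independent of $\beta$. This applies to $\rho_0$.

In continuous time, \eqref{eq:rep} and \eqref{eq:mQ} give $W_2(\rho_t,\rho_0)\le C\sqrt t$ for $t\le\min\{\tau,1\}$. The two bounds thus apply to $\rho_t$ for $t\le\min\{\tau,t_0\}$, with $t_0$ independent of $\beta$. It follows that $\tau>t_0$ and that \eqref{eq:layer} holds. In discrete time, take $t_0=1$, so that $Q_1=\gamma_2\cC(\rho_0)$. As $\beta\to\infty$, the measure $\rho_0^w$ concentrates at $0$, and so $\cM(\rho_0)\to0$ and $\cC(\rho_0)\to0$. Then $\rho_1$ converges weakly to $\Law(\alpha X_0)$, and $\rho_1(B)$ is bounded below. This again gives \eqref{eq:layer}.

\emph{A lower bound on $Q_t$.} Let $t_0\le t<\tau$. In the notation of Lemma~\ref{lem:energy}, put $J:=Q^{-1}(y-a(x))+\beta\nabla f(y)$. Integration by parts in $y$ gives
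\[
\mathbf E[J(y-\cM)^\top]=I,\qquad \mathbf E[JJ^\top]=Q^{-1}+\beta\,\mathbf E[\nabla^2f(y)].
\]
The Cauchy--Schwarz inequality then yields the Cram\'er--Rao bound $\cC(\rho_t)\ge(Q_t^{-1}+\Lambda\beta I)^{-1}$. In continuous time, it implies $\partial Q^{-1}=2Q^{-1}(Q-\cC)Q^{-1}\le2\Lambda\beta I$. In discrete time, it implies $Q_{t+1}\ge(Q_t^{-1}+\Lambda\beta I)^{-1}$. Therefore
\[
\|Q_t^{-1}\|\le e^{2\delta\beta}+2\Lambda\beta t\le e^{2\delta\beta}(1+t),\qquad t_0\le t\le\tau.
\]
Hence there is an integer $T$ with $1\le T\le C\delta\beta$ such that $p_t\le\varepsilon_t$ for $T\le t\le\tau$.

\emph{Conclusion.} By \eqref{eq:crude} and \eqref{eq:layer}, we have $\ell_t\le C(\delta\beta+t)\le C\delta\beta$ for $t\le\min\{T,\tau\}$. For $T\le t\le\tau$, apply \eqref{eq:gronwall} with $s=T$. Its constants do not depend on $\beta$, since $\kappa=1$, and we obtain $1+\ell_t\le C(1+\ell_T)$. Thus $\ell_t\le C\delta\beta<\beta$ for all $t\le\tau$, which forces $\tau=\infty$.
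\end{proof}

\subsection{Collapse of the covariance}

\begin{proposition}\label{prop:collapse}
Under either hypothesis of Theorem~\ref{thm:opt}, we have $\Sigma_t\to0$. Moreover, every limit point of $m_t$ that is a critical point of $f$ equals $0$.
\end{proposition}

\begin{proof}
We first check that $\cC(z_t)-\Sigma_t\to0$. By Corollary~\ref{cor:closure}, this matrix equals $Q_t^{1/2}(K_t-I)Q_t^{1/2}+O(\varepsilon_t)$. In discrete time, $D_t\to0$ implies $K_t\to I$. In continuous time, the matrix is square integrable in $t$. It is also uniformly continuous, because $z_t$ is bounded and Lipschitz, so it tends to zero.

Let $z=(m,\Sigma)$ be a limit point of $z_t$, with $\Sigma$ possibly singular. Put $\nu:=\cN(m,\Sigma)^w$ and $M:=\cM(z)$. The covariance of $\nu$ is $\Sigma$, and its support is the affine space $L:=m+\operatorname{ran}\Sigma$. Let $\Sigma^\dagger$ be the pseudoinverse. Integration by parts on $L$ gives
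\[
\dim L=\int(y-M)\cdot\bigl(\Sigma^\dagger(y-m)+\beta\nabla f(y)\bigr)\dd\nu(y).
\]
The first term contributes $\tr(\Sigma^\dagger\Sigma)=\dim L$, and hence
\begin{equation}\label{eq:stein}
\int(y-M)\cdot\bigl(\nabla f(y)-\nabla f(M)\bigr)\dd\nu(y)=0.
\end{equation}

In case (a), the integrand is nonnegative and must vanish on $L$. Then $f$ is affine on every line in $L$ through $M$. By \eqref{eq:growth}, there is no such line, so $\Sigma=0$. The second assertion is immediate from convexity.

In case (b), choose $r,\lambda>0$ such that $\nabla^2f\ge\lambda I$ on $\{|y|\le2r\}$, and let $4\delta:=\min_{|y|\ge r}f(y)>0$. For every $k$ and all $\beta\ge1$,
\[
\sup_{|y|\ge r}(1+|y|)^kw(y)\le C_ke^{-3\delta\beta}.
\]
For large $\beta$, Proposition~\ref{prop:large} gives $Z(z)\ge e^{-\delta\beta}$. It follows that
\[
|M|\le r+Ce^{-2\delta\beta}\le2r,\qquad |M-m|^2\le\int|y-m|^2\dd\nu\le e^{\delta\beta}\tr\Sigma.
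\]
The integrand in \eqref{eq:stein} is at least $\lambda|y-M|^2$ when $|y|\le2r$. Elsewhere it is at least $-C(1+|y|)^k|y-M|^2$ for some $k$. Therefore
\[
0\ge\lambda\tr\Sigma-Ce^{-2\delta\beta}\bigl(\tr\Sigma+|M-m|^2\bigr)\ge\bigl(\lambda-Ce^{-\delta\beta}\bigr)\tr\Sigma,
\]
with $C$ independent of $\beta$. For large $\beta$, this forces $\Sigma=0$. Then $w(m)=Z(z)\ge e^{-\delta\beta}$, so $|m|<r$. The only critical point of $f$ in that ball is $0$.
\end{proof}

\subsection{Identification of the limit and sharp rates}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Define
\[
v_t:=\Sigma_t^{-1}\bigl(m_t-\cM(\rho_t)\bigr),\qquad
B_t:=\Sigma_t^{-1}\bigl(\Sigma_t-\cC(\rho_t)\bigr)\Sigma_t^{-1},
\]
so that $\partial m=-\gamma_1\Sigma v$ and $\partial\Sigma=-\gamma_2\Sigma B\Sigma$. Since $\|\Sigma_t^{-1}\|\le e^{o(t)}$, Corollary~\ref{cor:closure} and \eqref{eq:tweedie} give
\begin{equation}\label{eq:vB}
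v_t=-\nabla_m\log Z(z_t)+O(\varepsilon_t),\qquad B_t=-\nabla_m^2\log Z(z_t)+O(\varepsilon_t).
\end{equation}
We can differentiate $Z(z)=\E\,w(m+\Sigma^{1/2}\xi)$ twice in $m$ under the expectation. As $\Sigma_t\to0$, we obtain $v_t=\beta\nabla f(m_t)+o(1)$ and $B_t=\beta\nabla^2f(m_t)+o(1)$. The increment $\partial\Sigma^{-1}$ equals $\gamma_2B$ in continuous time and $\gamma_2B(I-\gamma_2\Sigma B)^{-1}$ in discrete time. In both cases,
\begin{equation}\label{eq:prec}
\partial\Sigma_t^{-1}=\gamma_2B_t+O(\|\Sigma_t\|).
\end{equation}
In particular, $\Sigma_t\ge(c/t)I$ for large $t$.

The identity $\cC(\rho_t)=\Sigma_t-\Sigma_tB_t\Sigma_t$ and the bounds $Q_t\le\Sigma_t\le(1+o(1))Q_t$ show that $K_t\to I$. Hence, for large $t$,
\[
D_t\ge c|u_t|^2\ge c\,v_t^\top\Sigma_tv_t\ge\frac ct|v_t|^2.
\]
Since $D$ is integrable, $\liminf|\nabla f(m_t)|=0$. By Proposition~\ref{prop:collapse}, $0$ is a limit point of $m_t$. On the other hand, $\beta f(m_t)=\ell_t+o(1)$ converges by Proposition~\ref{prop:apriori}. Thus $f(m_t)\to0$, and $m_t\to0$. Now \eqref{eq:prec} gives $t\Sigma_t\to(\gamma_2\beta H)^{-1}$.

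It remains to estimate the mean. By (H), the expansions
\[
w(y)=1+O(|y|^2),\qquad \nabla w(y)=-\beta Hy+O(|y|^2),\qquad \nabla^2w(y)=-\beta H+O(|y|)
\]
hold on all of $\R^d$. Inserting them into \eqref{eq:vB}, we find
\[
v_t=\beta Hm_t+O(|m_t|^2+t^{-1}),\qquad B_t=\beta H+O(|m_t|+t^{-1/2}).
\]
Let $\gamma:=\gamma_1/\gamma_2\in[\frac12,1]$. For large $t$, and almost everywhere in continuous time,
\[
\partial|m_t|\le-\frac{\gamma-r_t}{t}|m_t|+\frac C{t^2},\qquad
r_t:=\|\gamma_1\beta t\Sigma_tH-\gamma I\|+C|m_t|\to0.
\]
Once $r_t\le1/6$, Gronwall's lemma gives $|m_t|=O(t^{-1/3})$. Then \eqref{eq:prec} yields $\Sigma_t^{-1}=\gamma_2\beta tH+O(t^{2/3})$, so that $r_t=O(t^{-1/3})$. Since $r_t/t$ is now integrable, Gronwall's lemma improves the bound to
\[
|m_t|\le Ct^{-\gamma}\Bigl(1+\int_1^ts^{\gamma-2}\dd s\Bigr).
\]
This is the asserted estimate, because $\gamma=1$ only when $\alpha=0$. The two-sided bound follows from $W_2^2(\rho_t,\delta_0)=|m_t|^2+\tr\Sigma_t$.
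\end{proof}

\subsection{The adaptive scheme}
By affine invariance, we may assume that $H=I$. For a nondegenerate Gaussian $\rho$, the function $\beta\mapsto\log\int e^{-\beta f}\dd\rho$ is strictly convex, so $S(\beta,\rho)$ is strictly decreasing in $\beta$. It equals $1$ at $\beta=0$ and tends to $0$ by Laplace's method. Hence \eqref{eq:ess} determines $\beta_t$ uniquely.

Let $\rho=\cN(m,\Sigma)$ and $\zeta:=\Sigma^{-1/2}m$. A tilde will indicate that $f$ has been replaced by $|y|^2/2$. Work in an eigenbasis of $\Sigma$, with eigenvalues $\lambda_i$, and put $q_i:=\beta\lambda_i/(1+\beta\lambda_i)$. Gaussian integration gives $\widetilde\cC=(\Sigma^{-1}+\beta I)^{-1}$, $\widetilde\cM=m-\beta\widetilde\cC m$, and
\begin{equation}\label{eq:Stilde}
\widetilde Z=\prod_i(1-q_i)^{1/2}e^{-q_i\zeta_i^2/2},\qquad
\widetilde S=\prod_i(1-q_i^2)^{1/2}\exp\Bigl(-\frac{q_i^2\zeta_i^2}{1+q_i}\Bigr).
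\end{equation}

\begin{lemma}[Comparison with the quadratic potential]\label{lem:quad}
Fix $R\ge1$. As $\beta\to\infty$, uniformly over $\|\Sigma\|\le R$ and $|\zeta|\le R$,
\[
\Bigl|\frac S{\widetilde S}-1\Bigr|+\bigl|\widetilde\cC^{-1/2}(\cM-\widetilde\cM)\bigr|
+\bigl|\widetilde\cC^{-1/2}\cC\,\widetilde\cC^{-1/2}-I\bigr|=O(\beta^{-1/4}).
\]
\end{lemma}

\begin{proof}
Let $\psi(y):=1+|\widetilde\cC^{-1/2}(y-\widetilde\cM)|^2$. It is enough to show that
\[
\widetilde Z^{-1}\int\psi\,|w-\widetilde w|\dd\rho=O(\beta^{-1/4}),
\]
since the bound on $S$ follows by applying this to $\beta$ and $2\beta$. On $\{|y|\le\beta^{-5/12}\}$, we have $|w/\widetilde w-1|\le C\beta|y|^3\le C\beta^{-1/4}$, while $\widetilde Z^{-1}\int\psi\widetilde w\dd\rho=1+d$. On the complement, $w+\widetilde w\le2\exp(-c\beta^{1/6})$. This part is negligible, because $\widetilde Z\ge c\beta^{-d/2}$ and
\[
\int\psi\dd\rho=1+\tr(I+\beta\Sigma)+\beta^2m^\top\widetilde\cC m\le C\beta.\qedhere
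\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Let $R:=\max\{\|\Sigma_0\|,|\zeta_0|+1\}$. The contraction in the last assertion preserves $\zeta_0$ and decreases $\Sigma_0$, so the same $R$ serves there.

One step of \eqref{eq:disc} for the quadratic potential multiplies $\lambda_i$ by $1-\gamma_2q_i$, which preserves the order of the eigenvalues. It multiplies $\zeta_i^2$ by
\[
\frac{(1-\gamma_1q_i)^2}{1-\gamma_2q_i}=1-\frac{\gamma_1^2q_i(1-q_i)}{1-\gamma_2q_i}.
\]
The new covariance is at least $\gamma_2\widetilde\cC$. Put $\omega_t:=\beta_t^{-1/4}$, and let $q_t^+$ and $q_t^-$ be the largest and smallest $q_i$ at step $t$. If $\|\Sigma_t\|\le R$, $|\zeta_t|\le R$ and $\beta_t$ is large, Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:step}
\begin{gathered}
\frac{\lambda_{\max}(\Sigma_{t+1})}{\lambda_{\max}(\Sigma_t)}=(1-\gamma_2q_t^+)\bigl(1+O(\omega_t)\bigr),\qquad
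\frac{\lambda_{\min}(\Sigma_{t+1})}{\lambda_{\min}(\Sigma_t)}=(1-\gamma_2q_t^-)\bigl(1+O(\omega_t)\bigr),\\
|\zeta_{t+1}|\le\bigl(1-\gamma_1^2q_t^-(1-q_t^+)\bigr)^{1/2}|\zeta_t|+C\omega_t,
\end{gathered}
\end{equation}
with constants independent of $\mu$.

Define $q(\mu)\in(0,1)$ by $(1-q^2)^{d/2}e^{-R^2q^2}=\sqrt\mu$, and put $k(\mu):=q(\mu)/(1-q(\mu))$. Both are decreasing in $\mu$, and $k(\mu)\to\infty$ as $\mu\to0$. In either situation of the theorem, we may thus assume that $\mu\le\mu_1$ for a fixed $\mu_1<1$, and that $\beta_*:=k(\mu)/\|\Sigma_0\|$ is as large as we wish. With $\varrho:=1-\gamma_2q(\mu_1)/2$, we claim that
\[
\|\Sigma_t\|\le\varrho^t\|\Sigma_0\|,\qquad |\zeta_t|\le R\qquad\text{for all }t.
\]
Assume this up to time $t$. At $\beta=k(\mu)/\|\Sigma_t\|\ge\beta_*$, formula \eqref{eq:Stilde} gives $\widetilde S\ge\sqrt\mu$. Lemma~\ref{lem:quad} then gives $S\ge\sqrt{\mu_1}\sqrt\mu\ge\mu$. Since $S$ is decreasing,
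\[
\beta_t\ge k(\mu)/\|\Sigma_t\|\ge\beta_*\varrho^{-t},\qquad q_t^+\ge q(\mu_1).
\]
For large $\beta_*$, \eqref{eq:step} now yields $\|\Sigma_{t+1}\|\le\varrho\|\Sigma_t\|$ and $|\zeta_{t+1}|\le|\zeta_0|+C\beta_*^{-1/4}\sum_j\varrho^{j/4}\le R$. This proves the claim and shows that $\omega_t$ decays geometrically.

From now on, constants may depend on $\mu$. At step $t$ we have $\widetilde S=\mu(1+O(\omega_t))$, so $q_t^+$ stays away from $1$ by \eqref{eq:Stilde}. Let $\chi_t\ge1$ be the condition number of $\Sigma_t$. By \eqref{eq:step},
\[
\log\chi_{t+1}\le\log\chi_t-\gamma_2(q_t^+-q_t^-)+C\omega_t.
\]
Hence $\sum_t(q_t^+-q_t^-)<\infty$. All the $q_i$ therefore stay in a compact subset of $(0,1)$, and $\chi_t\to1$. The last inequality in \eqref{eq:step} then shows that $\zeta_t\to0$ geometrically. Returning to \eqref{eq:Stilde}, we see that $q_t^+-\sqrt{1-\mu^{2/d}}$ is absolutely summable. By \eqref{eq:step}, $\vartheta^{-t}\|\Sigma_t\|$ converges to some $s>0$. Together with $\chi_t\to1$ and $\zeta_t\to0$, this proves the theorem.
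\end{proof}

\section{Equilibria and long-time behavior in sampling mode}\label{sec:samp}

We now take $\kappa=1+\beta$ and drop hypothesis (H).

\subsection{Equilibria and Gaussian solutions}
If $\rho$ is stationary, then \eqref{eq:rep} and \eqref{eq:mQ} show, on letting $t\to\infty$, that $\rho=\cN(\cM(\rho),\kappa\,\cC(\rho))$. The nondegenerate equilibria are thus given by the zeros of $b$, as noted in \cite{CHSV}. These are also the critical points of $\cE$, because
\begin{equation}\label{eq:grad}
\nabla_m\cE=-\Sigma^{-1}(\cM-m),\qquad
\nabla_\Sigma\cE=-\frac12\Sigma^{-1}\Bigl(\cC-\frac\Sigma\kappa+(\cM-m)(\cM-m)^\top\Bigr)\Sigma^{-1}.
\end{equation}
Up to an additive constant, $\cE/\theta$ is the R\'enyi divergence of order $1/\kappa$ of $\cN(m,\Sigma/\kappa)$ from the density proportional to $e^{-\kappa f}$. The next proof is the standard {\L}ojasiewicz argument for descent methods \cite{AMA}.

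\begin{proposition}\label{prop:loj}
Every solution of \eqref{eq:reduced} in $\Omega$ converges to a zero of $b$ in $\Omega$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:coercive} and~\ref{lem:energy}, the solution stays in a compact subset of $\Omega$, and $\cE$ decreases to a limit $\cE_\infty$. On compact sets, $D\ge c|b|^2$, and $|\nabla\cE|\le C|b|$ by \eqref{eq:grad}. Hence
\begin{equation}\label{eq:descent}
-\partial\cE\ge c|b|^2\ge c'|\nabla\cE|\,|\partial z|.
\end{equation}
If $\cE$ reaches $\cE_\infty$, the solution is constant from then on. Otherwise we use the {\L}ojasiewicz inequality: near any point $\bar z$, the real analytic function $\cE$ satisfies $|\cE-\cE(\bar z)|^{1-s}\le C|\nabla\cE|$ for some $s\in(0,1)$. Covering the compact limit set gives $(\cE-\cE_\infty)^{1-s}\le C|\nabla\cE|$ for large times. By concavity and \eqref{eq:descent}, $-\partial(\cE-\cE_\infty)^s\ge c|\partial z|$. The trajectory therefore has finite length, and its limit is a zero of $b$.
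\end{proof}

\subsection{Shadowing by a Gaussian solution}
Let $\Phi:\Omega\to\Omega$ be the time-one map of \eqref{eq:reduced}. For $z=(m,\Sigma)$ and a tangent vector $(v,P)$, define
\[
|(v,P)|_z^2:=\frac\kappa{\gamma_1}v^\top\Sigma^{-1}v+\frac1{2\gamma_2}\tr\bigl((\Sigma^{-1}P)^2\bigr).
\]

\begin{lemma}[Contraction is at most of second order]\label{lem:lin}
If $b(z)=0$, then $|\Phi'(z)\phi|_z\ge\varepsilon_1^2|\phi|_z$ for every tangent vector $\phi$.
\end{lemma}

\begin{proof}
By affine invariance, assume that $z=(0,\kappa I)$. Then $\nu:=\cN(0,\kappa I)^w$ is centered with covariance $I$. Write tangent vectors as $(v,\kappa E)$, and equip the pairs $(v,E)$ with the inner product $v\cdot v'+\frac12\tr(EE')$. Such a perturbation changes the logarithm of the density of $\nu$ by $\psi_{v,E}/\kappa$ plus a constant, where $\psi_{v,E}(y):=v\cdot y+\frac12y^\top Ey$. The derivative $T$ of $(\cM,\cC)$ therefore satisfies
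\[
\langle T(v,E),(v',E')\rangle=\kappa^{-1}\operatorname{Cov}_\nu(\psi_{v,E},\psi_{v',E'}),
\]
so $T$ is symmetric and nonnegative. In these coordinates, $b'(z)=-\Gamma(I-T)$ with $\Gamma(v,E):=(\gamma_1v,\gamma_2E)$, and $|\phi|_z^2=\langle\phi,\Gamma^{-1}\phi\rangle$. The operator $\Gamma(I-T)$ is self-adjoint for this norm. Its eigenvalues are at most $\gamma_2$, since $T\ge0$ and $\gamma_1\le\gamma_2$. Finally, $\Phi'(z)$ equals $e^{b'(z)}$ in continuous time and $I+b'(z)$ in discrete time. Its eigenvalues are at least $e^{-2}$ and $\alpha^2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samp}]
If $\alpha=0$, then $\rho_t$ is Gaussian for $t\ge1$, and Proposition~\ref{prop:loj} suffices. Assume that $\varepsilon_1>0$. By Proposition~\ref{prop:apriori} and Corollary~\ref{cor:closure}, $z_t$ stays in a compact subset of $\Omega$, and
\[
\partial z_t=b(z_t)+O(\varepsilon_t^3).
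\]
Together with \eqref{eq:descent}, this gives $\partial\cE(z_t)\le-c|b(z_t)|^2+C\varepsilon_t^3$. Thus $b(z_t)$ is square integrable, and it tends to zero because $z_t$ is Lipschitz. At integer times, Gronwall's lemma gives $r_n:=z_{n+1}-\Phi(z_n)=O(\varepsilon_1^{3n})$.

We construct the Gaussian solution by a fixed-point argument of the kind used for asymptotic pseudotrajectories \cite[Section~8]{Ben}. Let $A_n:=\Phi'(z_n)$. All limit points of $z_n$ are zeros of $b$, and $z_{n+1}-z_n\to0$. By Lemma~\ref{lem:lin} and compactness, for large $n$ the map $A_n$ is invertible and
\[
|A_n^{-1}\phi|_{z_n}\le\varepsilon_1^{-5/2}|\phi|_{z_{n+1}}.
\]
Put $R_n(\phi):=\Phi(z_n+\phi)-\Phi(z_n)-A_n\phi$. The sequence $(z_n+\phi_n)_{n\ge n_0}$ is an orbit of $\Phi$ exactly when
\[
\phi_n=A_n^{-1}\bigl(\phi_{n+1}+r_n-R_n(\phi_n)\bigr),\qquad n\ge n_0.
\]
Regard the right-hand side as a map on sequences with the norm $\sup_{n\ge n_0}\varepsilon_1^{-3n}|\phi_n|_{z_n}$. Its linear part has norm at most $\varepsilon_1^{1/2}<1$, and its constant part is bounded uniformly in $n_0$. The remaining part vanishes at zero and has Lipschitz constant $O(\varepsilon_1^{3n_0})$ on any fixed ball. For a large ball and then a large $n_0$, the map is a contraction of that ball into itself.

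The fixed point gives a solution $\bar z_t$ of \eqref{eq:reduced} with $|z_t-\bar z_t|\le C\varepsilon_t^3$, where noninteger times are covered by Gronwall's lemma. Let $\bar\rho_t$ be the corresponding Gaussian measure. The $W_2$ distance between Gaussians is Lipschitz in their parameters on compact subsets of $\Omega$. Corollary~\ref{cor:closure} therefore proves (2), and Proposition~\ref{prop:loj} then gives (1).

For (3), we follow \cite[Section~5.3]{KPS}. Choose $v$ with $\E(v\cdot X)^3\ne0$. By \eqref{eq:rep},
\[
\int\bigl(v\cdot(x-m_t)\bigr)^3\dd\rho_t(x)=\varepsilon_t^3\,\E(v\cdot X)^3,
\]
whereas the third central moments of $\bar\rho_t$ vanish. Both families have bounded fourth moments. Applying the Cauchy--Schwarz inequality to an optimal coupling shows that their moments of order at most three differ by at most $CW_2(\rho_t,\bar\rho_t)$. This proves the lower bound.
\end{proof}

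\appendix
\section{The Gaussian smoothing estimate}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We adapt the argument of \cite[Appendix~C]{KPS}. Let $\bar X\sim\cN(0,\Sigma_0)$, and put $U:=\varepsilon Q^{-1/2}X$ and $V:=\varepsilon Q^{-1/2}\bar X$. Let $U',V'$ be copies of $U,V$, with $U,U',V,V',\xi$ independent. Denote the densities of $\xi$, $U+\xi$ and $V+\xi$ by $\varphi$, $\varphi_U$ and $\varphi_V$. By affine invariance, the divergence in the lemma equals $\int(\varphi_U-\varphi_V)^2/\varphi_V$.

The identity $\int\varphi(x-u)\varphi(x-v)/\varphi(x)\dd x=e^{u\cdot v}$ gives
\[
\int\frac{(\varphi_U-\varphi_V)^2}{\varphi}=\E e^{U\cdot U'}-2\,\E e^{U\cdot V}+\E e^{V\cdot V'}.
\]
The vectors $U$ and $V$ have the same moments up to order two, so the Taylor terms of degree at most two cancel. For the remainders, use $|e^s-1-s-s^2/2|\le|s|^3e^{|s|}$. Each is bounded by
\[
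\eta^6\,\E\Bigl[|Y|^3|Y'|^3\exp\Bigl(\frac{\eta^2}2\bigl(|Y|^2+|Y'|^2\bigr)\Bigr)\Bigr],
\]
where $Y,Y'$ are independent and each is distributed as $X$ or $\bar X$. Both laws are sub-Gaussian, so this is $O(\eta^6)$ for small $\eta$. Finally, $\varphi_V\ge\det(I+\E VV^\top)^{-1/2}\varphi\ge c\,\varphi$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony and B. Andrews, \emph{Convergence of the iterates of descent methods for analytic cost functions}, SIAM J. Optim. \textbf{16} (2005), 531--547.

\bibitem{Ak} Y. Akimoto, \emph{Analysis of a natural gradient algorithm on monotonic convex-quadratic-composite functions}, Proceedings of the Genetic and Evolutionary Computation Conference, 2012.

\bibitem{ANOK} Y. Akimoto, Y. Nagata, I. Ono and S. Kobayashi, \emph{Theoretical foundation for CMA-ES from information geometry perspective}, Algorithmica \textbf{64} (2012), 698--716.

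\bibitem{Ben} M. Bena\"im, \emph{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999, 1--68.

\bibitem{BBPNS} A. Bouillon, A. Bodard, P. Patrinos, D. Nuyens and G. Samaey, \emph{A localized consensus-based sampling algorithm}, arXiv:2505.24861.

\bibitem{BRW} L. Bungert, T. Roith and P. Wacker, \emph{Polarized consensus-based dynamics for optimization and sampling}, Math. Program. \textbf{211} (2025), 125--155.

\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, C. Totzeck and O. Tse, \emph{An analytical framework for consensus-based global optimization method}, Math. Models Methods Appl. Sci. \textbf{28} (2018), 1037--1066.

\bibitem{CHSV} J. A. Carrillo, F. Hoffmann, A. M. Stuart and U. Vaes, \emph{Consensus-based sampling}, Stud. Appl. Math. \textbf{148} (2022), 1069--1140. Numbering follows arXiv:2106.02519.

\bibitem{CNW} H.-B. Chen and J. Niles-Weed, \emph{Asymptotics of smoothed Wasserstein distances}, Potential Anal. \textbf{56} (2022), 571--595.

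\bibitem{DDR} K. Daudel, R. Douc and F. Roueff, \emph{Monotonic alpha-divergence minimisation for variational inference}, J. Mach. Learn. Res. \textbf{24} (2023).

\bibitem{FHKM} M. Fornasier, H. Huang, J. Klemenc and G. Malaspina, \emph{From consensus-based optimization to evolution strategies: proof of global convergence}, arXiv:2602.11677.

\bibitem{FKR} M. Fornasier, T. Klock and K. Riedl, \emph{Consensus-based optimization methods converge globally}, SIAM J. Optim. \textbf{34} (2024), 2973--3004.

\bibitem{GHV} N. J. Gerber, F. Hoffmann and U. Vaes, \emph{Mean-field limits for consensus-based optimization and sampling}, ESAIM Control Optim. Calc. Var. \textbf{31} (2025), Paper No.~74.

\bibitem{GCE} T. Guilmeau, E. Chouzenoux and V. Elvira, \emph{Regularized R\'enyi divergence minimization through Bregman proximal gradient algorithms}, arXiv:2211.04776.

\bibitem{KPS} D. Kim, H. Park and W. Shim, \emph{Equilibrium selection and sharp convergence rates for a nonlinear Fokker--Planck equation with simplex-volume interactions}, arXiv:2609.16978.

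\bibitem{KWZ} M. Ko\ss, S. Weissmann and J. Zech, \emph{On the mean field limit of consensus based methods}, arXiv:2409.03518.

\bibitem{PTTM} R. Pinnau, C. Totzeck, O. Tse and S. Martin, \emph{A consensus-based model for global optimization and its mean-field limit}, Math. Models Methods Appl. Sci. \textbf{27} (2017), 183--204.

\bibitem{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\end{thebibliography}

\end{document}
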